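# Elliptic polylogarithms occurring in a supercongruence of Long and Ramakrishna

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long and Ramakrishna evaluated $\sum_{k<p}(6k+1)(\frac13)_k^6/k!^6$ modulo $p^6$. We evaluate it modulo $p^7$ for every prime $p\ge5$. The new term is the algebraic part of a critical $L$-value of a CM form, which explains the exceptional prime $19$ in their computations. We also obtain a congruence modulo $(pn)^7$ for the sum of length $pn$. Its last coefficient is identified exactly as a value of the $p$-adic elliptic polylogarithm of the Fermat cubic, at ordinary and supersingular primes alike.

## 1. Introduction

Write $(a)_k=\Gamma(a+k)/\Gamma(a)$, and consider the truncated very-well-poised ${}_7F_6$ series
$$S_1(n)=\sum_{k=0}^{n-1}(6k+1)\frac{(\frac13)_k^6}{k!^6}.$$
Its arithmetic is governed by the Fermat cubic $E:s^3+c^3=1$. This curve has complex multiplication by $\mathbb Z[\omega]$, where $\omega$ is a primitive cube root of unity. Its real period is $\varpi=\Gamma(\frac13)^2/\Gamma(\frac23)$, with $p$-adic counterpart $\Gamma_p(\frac13)^3$.

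Strengthening Van Hamme's conjecture (D.2) [VH], Long and Ramakrishna [LR, Theorem 2] proved that for primes $p\ge5$
$$S_1(p)\equiv\begin{cases}-p\,\Gamma_p(\frac13)^9&p\equiv1\bmod6\\-\frac{10}{27}p^4\,\Gamma_p(\frac13)^9&p\equiv5\bmod 6\end{cases}\pmod{p^6}.\tag{1.1}$$
They found that $19$ is the only prime below $500$ for which this holds modulo $p^7$. Parametric extensions were given by Liu [Li] and by Guo, Liu and Schlosser [GLS], and a $q$-analogue by Wei [We]. Swisher [Sw] conjectured versions for prime powers. To my knowledge the term of order $p^6$ has not been determined before.

To describe it, let $s(u),c(u)$ be Dixon's functions, defined by $s'=c^2$, $c'=-s^2$, $s(0)=0$, $c(0)=1$. Put $D=d/du$, and let $\zeta=u^{-1}+u^5/140+\cdots$ be the odd primitive of $-c/s^2$. Define rational numbers $e_{j,n}$ by
$$M_j=(D+\zeta)^j\frac cs=\sum_{n\ge0}e_{j,n}\frac{u^n}{n!}\qquad(j=1,2).$$

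**Theorem 1.** *For every prime $p\ge5$, modulo $p^7$,*
$$S_1(p)\equiv\begin{cases}-p\,\Gamma_p(\frac13)^9+8p^6\,\Gamma_p(\frac13)^{-3}e_{1,p-6}&p\equiv1\bmod6\\[3pt]-\frac{10}{27}p^4\,\Gamma_p(\frac13)^9-\frac{256}3p^6\,\Gamma_p(\frac13)^3e_{2,p-5}&p\equiv5\bmod6.\end{cases}$$

For $p=7,13,19$ the number $e_{1,p-6}$ is $-\frac12,\,4,\,-6080$. For $p=5,11,17$ the number $e_{2,p-5}$ is $-1,\,2,\,-1696$. The exception at $19$ comes from $6080=2^6\cdot5\cdot19$.

These are Eisenstein–Kronecker numbers. For $p\ge11$ they are the algebraic parts of $L(\mathfrak f_{p-3},p-5)$ and $L(\mathfrak f_{p-1},p-4)$, where $\mathfrak f_k$ is the CM newform of level $9$ and weight $k$ (see §7.3).

Theorem 1 is the first case of a more precise result. Put
$$S_2(n)=\frac2{27}\sum_{k=0}^{n-1}(3k+1)(27k^2+18k+5)\frac{(\frac23)_k^6}{k!^6},$$
and let $\mathcal L_p$ be the $p$-adic elliptic polylogarithm value defined in (5.2).

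**Theorem 2.** *Let $p\ge7$ be prime, and let $t\in\{1,2\}$ satisfy $t\equiv p\bmod3$. Then $\mathcal L_p\in\mathbb Z_p$, and for all $n\ge1$*
$$S_1(pn)\equiv-p^{t^2}\Gamma_p(\tfrac13)^9S_t(n)-8\mathcal L_p\,(3pn)^6\frac{(\frac t3)_n^6}{n!^6}\pmod{(pn)^7\mathbb Z_p}.$$

**Theorem 3.** *With the same notation,*
$$\mathcal L_p\equiv\begin{cases}-\Gamma_p(\frac13)^{-3}e_{1,p-6}&t=1\\ \frac16\Gamma_p(\frac13)^3e_{2,p-5}&t=2\end{cases}\pmod p.$$
*If $t=1$, then $\mathcal L_p=\lim_{r\to\infty}e_{1,(p-1)^2p^r-5}$.*

At ordinary primes $\mathcal L_p$ is thus a $p$-adic Hecke $L$-value in the sense of Katz [Ka]. It is the analogue of the noncritical value $L(\eta(3z)^8,5)$. At these primes, for every $r\ge1$, the order of $S_1(p^r)+p\Gamma_p(\frac13)^9S_1(p^{r-1})$ is exactly $6r$ if and only if $p\nmid e_{1,p-6}$. No limit formula is claimed at supersingular primes.

The strategy is as follows. A Wilf–Zeilberger (WZ) pair lifts (1.1) to an exact identity with an analytic remainder. The constant term of the remainder is expressed by fivefold Coleman integrals on $E$. Complex multiplication and Fay's identity then reduce these to single integrals.

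The use of WZ pairs for supercongruences goes back to Zudilin [Zu], and Frobenius structures depending on parameters go back to Dwork [Dw]. Guillera [Gu] predicted $p$-adic Dirichlet $L$-values as error terms for Ramanujan-type series. The description of the elliptic polylogarithm by the Kronecker function follows [BK, BKT, BFK].

Section 2 treats $\Gamma_p$-quotients, §3 the exact identity, and §4 the iterated integrals. Theorem 2 is proved in §5, and Theorems 3 and 1 in §6. The appendix collects the facts used about Coleman integration and elliptic functions.

## 2. Quotients of $p$-adic Gamma functions

From now on $p\ge7$ and $t\equiv p\bmod3$. Statements not involving $p$ are made for both $t=1$ and $t=2$. Set
$$a=\frac t3,\qquad m=\frac{tp-1}3,\qquad G=\Gamma_p(\tfrac13),\qquad\gamma=-p^{t^2}G^9.$$
Recall that $\Gamma_p(x+1)/\Gamma_p(x)$ is $-x$ for a unit $x$ and $-1$ otherwise. Also $\Gamma_p(x)\Gamma_p(1-x)$ is a sign depending only on $x\bmod p$. For $b\in\mathbb Z_p$ and $X\in p\mathbb Z_p$ put
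$$\Phi_b(X)=\frac{\Gamma_p(b+X)}{\Gamma_p(b)\Gamma_p(X)},\qquad\Xi=\frac{\Phi_{2/3}}{\Phi_{1/3}}.$$

**Lemma 4.** *We have $\Phi_b\in1+X\mathbb Z_p[[X]]$ and $\Phi_b(X)\Phi_{1-b}(-X)=1$, so $\Xi$ is even. Modulo $(p,X^{p-1})$ we have $\Phi_{1/3}\equiv\prod_{j=1}^m(1-X/j)^{-1}$. For $n\ge0$,*
$$\frac{(\frac13)_{pn}}{(pn)!}=\Phi_{1/3}(pn)\frac{(a)_n}{n!},\qquad\frac{(\frac23)_{pn}}{(pn)!}=\Phi_{2/3}(pn)\frac{(1-a)_n}{n!}.$$

*Proof.* For a positive integer $b$ we have $\Phi_b=\prod_{0<j<b,\,p\nmid j}(1+X/j)$. Pass to the limit in the compact ring $\mathbb Z_p[[X]]$. The product formula is the reflection formula. The congruence follows because $\frac23\equiv m+1$ and a full block of $p-1$ factors is $1-X^{p-1}$ modulo $p$. For the last formulas, separate the factors divisible by $p$. ∎

Define
$$\varphi_j(x)=\Phi_{1/3}(px)\frac{(px+\frac13)_j}{(px+1)_j},\qquad\chi_j(x)=\Phi_{2/3}(px)\frac{(px+\frac23)_j}{(px+1)_j}.$$
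For $m-p<j<p$ the series $\varphi_j$ lies in $\mathbb Z_p[[px]]$, and it is divisible by $x$ if $j<0$.

**Lemma 5.** *With a constant sign,*
$$\varphi_j(-a-x)=\pm\varphi_{m-j}(x),\qquad\varphi_j(x)=\frac{x+a}{x+1}\varphi_{j-p}(x+1),\qquad\chi_m(x)=-\frac{G^3(px+\frac p3)^{t-1}}{\Xi(px+pa)}.$$

*Proof.* The first formula holds for $j=0$ by reflection, and its two sides have the same ratio of consecutive terms. The second holds at integers $x\ge0$ by Lemma 4. For the third, write the rising factorials as $\Gamma_p$-quotients. The only nonunit factor is $px+\frac p3$, which occurs when $t=2$. ∎

## 3. Two WZ pairs and an exact identity

We place $S_t$ in a family with two variables. Summing the first family in blocks of length $p$ gives an analytic WZ pair, which we show is a constant multiple of a polynomial pair plus a trivial one.

### 3.1. The pairs

Write $d=x-y$ and
$$\begin{aligned}\Delta f&=(x+a)^3(y+a)^3f(x+1,y+1)-x^3y^3f(x,y),\\ \nabla f&=(x+a)^3(d+1-a)^3f(x+1,y)-x^3(d+a)^3f(x,y).\end{aligned}$$
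Call $(P,Q)$ a *WZ pair* if for some $R$
$$\begin{aligned}(d+a)^3P&=y^3Q+(x+a)^3R,\\(d+1-a)^3P(x+1,y)&=(y+a)^3Q(x+1,y+1)+(x+1)^3R.\end{aligned}\tag{3.1}$$
Since $x+a$ and $x+1$ generate the unit ideal, this is equivalent to
$$(x+a)^3\big[(d+1-a)^3P(x+1,y)-(y+a)^3Q(x+1,y+1)\big]=(x+1)^3\big[(d+a)^3P-y^3Q\big].\tag{3.2}$$
Every $(\Delta f,\nabla f)$ is a WZ pair. Put $q_1=1$ and $q_2=(x+\frac13)(y+\frac13)+\frac2{27}$, and
$$P_t=(x+y+a)q_t,\qquad Q_t=(2x-y+2a)q_t-(t-1)(x+a)^3.$$

**Lemma 6.** *$(P_t,Q_t)$ is a WZ pair. There are rational numbers $T_t(x,y)$, for integers $x\ge1$ and $y\ge0$, such that $\Delta T_t=P_t$ and $\nabla T_t=Q_t$ for all $x,y\ge0$.*

*Proof.* Take $R=(x-2y+a)q_t+(t-1)y^3$. Both lines of (3.1) follow from
$$(A-B)^3(A+B)=B^3(2A-B)+A^3(A-2B),$$
with $(A,B)=(x+a,y)$ and $(x+1,y+a)$ respectively. For the second line with $t=2$, note that $Q_2(x+1,y+1)=(2A-B)q_2(x+1,y)-A^3$ and $R=(A-2B)q_2(x+1,y)+B^3$.

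The equation $\nabla T_t=Q_t$ defines $T_t$ recursively, since $T_t(0,y)$ has coefficient $0$. At $x=-1$, (3.1) gives $P_t(0,y)=-Q_t(0,y+1)$. This says that $\Delta T_t=P_t$ at $x=0$. Induction with (3.2) gives the same for all $x$. ∎

Telescoping on the diagonal gives
$$S_t(n)=3n^6\frac{(a)_n^6}{n!^6}T_t(n,n).\tag{3.3}$$
On the line $y=0$, with $r=3N+t$, we have
$$(N+1-a)^3T_t(N+1,0)-N^3T_t(N,0)=\begin{cases}18/r^2&t=1\\-(3r^2-6r+2)/(3r^2)&t=2.\end{cases}\tag{3.4}$$

### 3.2. Reduction modulo $\Delta$

Let $\mathcal A$ be the ring of power series over $\mathbb Q_p$ converging on $|x|,|y|\le p^{1/2}$. Use $x,d$ as coordinates. Then $\Delta$ is linear over $\mathbb Q_p[d]$, and $\Delta x^k=(k+2t)x^{k+5}+\cdots$ has total degree $k+5$.

Hence a polynomial $f$ over $\mathbb Z_p$ of degree $n$ is uniquely $\bar f+\Delta f^\flat$, with $\bar f$ of degree at most $4$ in $x$. Moreover $\deg f^\flat\le n-5$, and $(n-1)!\,f^\flat$ is integral. So both maps extend continuously from $\mathcal A$ to series converging on the unit polydisc, and they send $\mathbb Z_p[[px,py]]$ into $\mathcal A$. By continuity, $\overline{\Delta f}=0$ and $(\Delta f)^\flat=f$ for $f\in\mathcal A$.

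The involution $\iota(x,y)=(-a-y,-a-x)$ fixes $d$ and negates $x+y+a$. It takes $\Delta f$ to $-\Delta\big(f(1-a-y,1-a-x)\big)$, so it commutes with $f\mapsto\bar f$.

**Lemma 7.** *Let $P,Q\in\mathbb Z_p[[px,py]]$ form a WZ pair with $P+\iota^*P\in\Delta\mathcal A$. Then for some $\gamma_0\in\mathbb Q_p$,*
$$(P,Q)=\gamma_0(P_t,Q_t)+(\Delta P^\flat,\nabla P^\flat).$$

*Proof.* Let $H=x^{2t-6}+\cdots\in\mathbb Q[d]((1/x))$ be the Stirling expansion of
$$\left(\frac{\Gamma(x+a)\Gamma(y+a)}{\Gamma(x+1)\Gamma(y+1)}\right)^3.$$
For a polynomial $f$, let $\operatorname{res}f$ be the coefficient of $x^{-1}$ in $fH$. Such a coefficient is unchanged by $(x,y)\mapsto(x+1,y+1)$. So $\operatorname{res}f=\operatorname{res}\bar f$, and $\operatorname{res}$ extends continuously to $\mathcal A$.

Multiply the right sides of (3.1) by $H(x,y)$ and $H(x+1,y)$ respectively. The two $R$-terms become equal, and the two $Q$-terms differ by that shift. The resulting equality of residues holds for all polynomials $Q,R$, hence on $\mathcal A$. Thus $\rho=\operatorname{res}P$ satisfies
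$$(d+1-a)^3\rho(d+1)=(d+a)^3\rho(d).$$
So $\rho$ vanishes at $1-a,2-a,\dots$, and therefore identically. In the same way $\operatorname{res}P_t=0$.

By hypothesis $\bar P$ is a combination of $x+y+a$ and its cube. These have residues $0$ and $8$ if $t=1$, and the first has residue $2$ if $t=2$. Hence $\bar P=\gamma_0(d)P_t$.

Put $Q'=Q-\nabla P^\flat-\gamma_0(d)Q_t$. Then (3.2) shows that $Q'=(x+a)^3f(x+1,y)$ with $f\in\mathcal A$, and that
$$(\Delta f)(x+1,y)=\big(\gamma_0(d+1)-\gamma_0(d)\big)(d+1-a)^3P_t(x+1,y).$$
The right side has degree at most $3$ in $x$, so both sides vanish. Thus $f=0$ and $\gamma_0$ is constant. ∎

### 3.3. The identity

Put $\Psi=\big(\Phi_{1/3}(px)\Phi_{1/3}(py)\Xi(pd)\big)^3$.

**Proposition 8.** *There is $g\in\mathcal A$ with $g(x,x)\in p^6\mathbb Z_p+p^7x\mathbb Z_p[[x]]$ such that*
$$p^6\Psi\,T_1(px,py)=\gamma\,T_t(x,y)+g(x,y)\qquad(x\ge1,\ y\ge0).\tag{3.5}$$

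*Proof.* Let
$$W_t=\left(\frac{xy\,(a)_x(a)_y(1-a)_d}{x!\,y!\,(a)_d}\right)^3.$$
The differences of $W_tf$ in the directions $(1,1)$ and $(1,0)$ are $W_t\Delta f/(xy)^3$ and $W_t\nabla f/(x(d+a))^3$. By Lemma 4, $W_1(px,py)=p^6\Psi W_t$. Telescoping $p$ steps, we find that $\Delta$ and $\nabla$ take the left side of (3.5) to
$$P=\sum_{j=0}^{p-1}\pi_j,\qquad\pi_j=\Xi(pd)^3(px+py+2j+\tfrac13)\varphi_j(x)^3\varphi_j(y)^3,$$
$$Q=p^3(d+a)^3\Psi\sum_{j=0}^{p-1}Q_1(px+j,py)\frac{(px+\frac13)_j^3(pd+\frac23)_j^3}{(px+1)_j^3(pd+\frac13)_{j+1}^3}.$$
The factor $(xy)^3$ cancels in this computation, so it also holds when $xy=0$. The only nonunit in a denominator is $p^3(d+a)^3$, so $P,Q\in\mathbb Z_p[[px,py]]$. They satisfy (3.2) at all positive integers, hence identically.

Lemma 5 gives $\iota^*\pi_j=-\pi_{m-j}$, and $\pi_j-\pi_{j-p}=\Delta(\pi_{j-p}/(xy)^3)$ for $m<j<p$. So Lemma 7 applies. Put $g=P^\flat$. The recursion for $\nabla$ now gives (3.5) with $\gamma_0$ in place of $\gamma$.

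To find $\gamma_0$, put $y=0$. Then $(x+a)^3$ divides $\nabla g$, while
$$Q=2p^3(x+a)^3\sum_{j=0}^{p-1}\frac{\chi_j(x)^3}{(px+j+\frac13)^2}.$$
The coefficient of $x+a$ gives $\gamma_0q_t(-a,0)=p\chi_m(-a)^3$. Since $q_2(-\frac23,0)=-\frac1{27}$, Lemma 5 yields $\gamma_0=\gamma$.

Finally write $P(x,x)=\sum c_nX^n$ with $X=px$, and put $\Pi=X(X-1)\cdots(X-m)$. In $\mathbb F_p[[X]]$,
$$\sum c_nX^n=\Phi_{1/3}(X)^6\Pi(X)^6\sum_{j\in\mathbb F_p}\frac{2(X+j)-m}{\Pi(X+j)^6}.$$
The last sum is a polynomial of degree at most $6$ in $(X^p-X)^{-1}$. It is odd under $X\mapsto m-X$, and it is $O(X^{-6m-5})$ at infinity. So only the third and fifth powers occur. By Lemma 4, only $X$ and $X^3$ survive modulo $X^p$. Hence $p$ divides $c_5$ and $c_6$. For $n\ge7$ we have $v_p(p^n/(n-1)!)\ge7$. The bounds in §3.2 now give the assertion about $g(x,x)$. ∎

## 4. The remainder as an iterated integral on the Fermat cubic

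It remains to compute $g(0,0)$, which we do along $y=0$. We realize $T_t(N,0)$ as the local monodromy of a differential system, pull that system back by Frobenius, and let $N$ tend to $0$.

The origin of $E$ is $O=(0,1)$, and $du=ds/c^2$. The group $\mu_3^2$ acts by scaling $s$ and $c$. It contains $[\omega]:(s,c)\mapsto(\omega s,c)$ and the translations $(s,c)\mapsto(\omega^{-j}s,\omega^jc)$ by the subgroup $C=\{s=0\}$.

Put $w=(c/s)^3$ and $\mu=\lambda^2$, and consider modulo $\lambda^6$ the system
$$\mathcal M_t(N):\qquad df=\lambda w^N\alpha_t\,h,\qquad dh=\lambda w^{-N}\beta_t\,f,$$
where
$$\alpha_1=du,\qquad\beta_1=\frac cs\,du,\qquad\alpha_2=c(s-\mu)\,du,\qquad\beta_2=\frac{du}s.$$

### 4.1. Local monodromy

Let $N\ge1$. Start from $(f,h)\equiv(0,1)\bmod\lambda$ and integrate termwise in $s$ at $O$. The exponents of $s$ in the coefficients of $\lambda,\dots,\lambda^5$ are congruent to $t,t,2t,2t,0$ modulo $3$. So the only logarithm is a term $\rho_t(N)\lambda^5\log s$ in $f$. These congruences determine the solution up to a constant multiple of $\lambda^5$. Put
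$$\kappa_t(N)=\operatorname{Res}_O\,w^Ns^2c^{t-1}du=(-1)^{N-1}\frac{(a)_N}{a\,(N-1)!}.$$

**Lemma 9.** *$T_1(N,0)=243\,\rho_1(N)/\kappa_1(N)$ and $T_2(N,0)=-\frac92\,\rho_2(N)/\kappa_2(N)$.*

*Proof.* Direct integration gives $\rho_1(1)=\frac14$ and $\rho_2(1)=1$, which agrees with (3.4) at $N=0$. We now derive the recurrence.

Replace $f$ by $\lambda f$. Put $z=1/s$, so $w=z^3-1$, and put $k=-w^{N+a}h$, $r=3N+t$, $\epsilon=1/(3N)$. With primes denoting $d/dz$, the system becomes
$$k'=\frac{rz^2k}w+\mu z^{t-1}f,\qquad f'=\frac kw\left(\frac{1-\mu z}{z^2}\right)^{t-1}.$$
Set $\tilde\mu=(3N+3-t)\epsilon\mu$ and work modulo $\mu^3$. For $t=1$ put
$$Y=k+\epsilon\mu zf-\frac{\epsilon^2\mu^2}rf,\qquad Z=zk-rf-\frac{\epsilon\mu}r(k-rz^2f).$$
For $t=2$ put
$$Y=k+\epsilon\mu z^2f+\frac{\epsilon^2\mu^2}r\Big(\frac kz-f\Big),\qquad Z=\frac kz-rf-\mu k+\epsilon\mu\Big(zf-\frac kr\Big).$$
Differentiation gives $wY'-rz^2Y=\epsilon\mu z^{t-1}Z$ in both cases. It also gives, respectively,
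$$(r+1)Y-Z'=-\frac{2\epsilon^2\mu^2}rf,$$
$$(r-1)\frac{1-\tilde\mu z}{z^2}Y-Z'=\epsilon\mu^2\left[\Big(\frac1r-2-\epsilon\Big)zf+\frac kw+\frac{1+\epsilon}r\Big(\frac k{z^3}-\frac f{z^2}\Big)\right].$$
So the solution for $(N+1,\tilde\mu)$ has $k$-component $wY$ modulo $\mu^3$, and $f$-component $Z/(3N+3-t)$ modulo $\mu^2$.

Apply $\langle\,\cdot\,\rangle=\operatorname{Res}_O(\,\cdot\,dz)$ to the last two displays. At $\mu=0$, integration by parts and the binomial theorem give $\langle f\rangle=\epsilon\kappa_1(N)$ for $t=1$. For $t=2$ they give
$$\langle k/w\rangle=-2\epsilon\kappa_2(N)=:I,\qquad\langle zf\rangle=-I/2,\qquad\langle k/z^3-f/z^2\rangle=(r-1)I.$$
Therefore
$$(3N+3-t)^3\epsilon^2\rho_t(N+1)+r\rho_t(N)=-\frac{2\epsilon^3}r(3r^2-6r+2)^{t-1}\kappa_t(N).$$
Since $\kappa_t(N+1)=-r\epsilon\kappa_t(N)$, the claimed expressions satisfy (3.4). ∎

### 4.2. A normal form for the Frobenius pullback

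The map
$$\phi(s,c)=(s^{3p}+c^{3p})^{-1/3}(s^p,c^p)$$
is an overconvergent lift of Frobenius on the affine cubic, and $\phi^*(c/s)=(c/s)^p$. Let $\mathcal R$ be the ring of power series in $s$ with radius of convergence greater than $1$. Put $\nu=pN$ and
$$\delta=-pG^{-3}\quad(t=1),\qquad\delta=3G^{-3}\quad(t=2).$$

**Lemma 10.** *For each integer $N\ge0$, a gauge transformation $U\equiv1\bmod\lambda$ takes $\phi^*\mathcal M_t(N)$ to*
$$df=w^\nu(A_1\lambda+A_5\lambda^5s^2)\alpha_1h,\qquad dh=w^{-\nu}(B_1\lambda+B_5\lambda^5s^2)\beta_1f.\tag{4.1}$$
*The transformation respects the characters of $\mu_3^2$, and*
$$U-1\in\begin{pmatrix}s\mathcal R&w^\nu sc\,\mathcal R\\w^{-\nu}c^2\mathcal R&s\mathcal R\end{pmatrix}[\lambda].$$
*The $A_j,B_j$ extend continuously to $N\in\mathbb Z_p$, with $A_1=\delta\,\Xi(pN)$ and $B_1=p\,\Phi_{1/3}(pN)$.*

*Proof.* Consider connection matrices with diagonal entries in $\mathcal R\,ds$, upper entry in $w^\nu\mathcal R\alpha_1$, and lower entry in $w^{-\nu}\mathcal R\beta_1$. The pullback has this shape, and transformations $U$ as above preserve it.

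Grade modulo $3$ by $\deg s=\deg c=1$. The coefficient of $\lambda^j$ has degree $2j$, and it is diagonal for even $j$ and antidiagonal for odd $j$. We simplify these coefficients in turn. Diagonal entries are exact and can be removed. For the others use
$$\begin{aligned}d(w^\nu cs^i)&=w^\nu\big[(i-3\nu)s^{i-1}-(i+1)s^{i+2}\big]\alpha_1&&(i\ge1),\\d(w^{-\nu}c^2s^i)&=w^{-\nu}\big[(i+3\nu)s^i-(i+2)s^{i+3}\big]\beta_1&&(i\ge0).\end{aligned}$$
These reduce $s^n$ to a multiple of $1$, $s$ or $s^2$.

Each coefficient in this reduction is a quotient of products of consecutive terms in progressions of difference $3$. A numerator with $k$ terms is divisible by $k!$, and its denominator has valuation at most $v_p(k!)+\log(n+1)/\log p$. So the coefficient has absolute value at most $n+1$, uniformly in $\nu\in\mathbb Z_p$. The reduction therefore preserves $\mathcal R$ and is continuous in $\nu$. We reach (4.1), except for possible terms $A_3\lambda^3s$ and $B_3\lambda^3s$.

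Modulo $\lambda^4$, the system $\mathcal M_t(N)$ has no logarithms at the point at infinity where $c\sim-s$. For $t=1$ it is regular there. For $t=2$ the grading allows a residue only at $\lambda^3$. In the upper entry, the iterated integral contributes $-ds/s$ and the term $-c\,du$ contributes $ds/s$. The lower entry is $O(s^{-4})\,ds$.

So the reduced system has, modulo $\lambda^4$, an analytic fundamental matrix on a thin annulus in $|s|>1$. The forms $\alpha_1,\beta_1$ are regular at infinity, whereas $s\alpha_1,s\beta_1$ have nonzero residues. This forces $A_3=B_3=0$.

To find $A_1$ and $B_1$, take residues at $O$ in the coefficient of $\lambda$, using $\operatorname{Res}_O\phi^*=p\operatorname{Res}_O$. For integers $M\ge0$, the values $N=-M$ and $N=a+M$ give respectively
$$p\frac{(1-a)_M}{M!}=B_1\frac{(\frac23)_{pM}}{(pM)!},\qquad p\frac{(2a)_M}{M!}=(-1)^mA_1\chi_m(M)\frac{(1-a)_M}{M!}.$$
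Lemmas 4 and 5 give the stated values on these dense sets of $N$. ∎

### 4.3. The constant term

Solve $\mathcal M_t(0)$ by Coleman functions, starting from $(0,1)$. The five successive integrands transform under $\mu_3^2$ as the $t$-th powers of $sc,\,s,\,s^2c,\,s^2,\,c$. So each has a unique equivariant primitive (§7.1). The first four primitives vanish on $C$, because $[\omega]$ fixes $C$ and acts nontrivially on them. Hence the solution is analytic at $O$. Let $F_t$ be the coefficient of $\lambda^5$ in $f(O)$.

**Proposition 11.** $g(0,0)=-243\,p^6\big(F_1-p^{-2}\delta^{-3}F_t\big)$.

*Proof.* For $N\ge1$, comparing logarithmic terms at $O$ in Lemma 10 gives
$$p\rho_t(N)=A_1^3B_1^2\rho_1(pN)+A_5\kappa_1(pN).$$
By Lemma 4, $\kappa_1(pN)=tp\,\Phi_{1/3}(pN)\kappa_t(N)$. Substituting Lemma 9 and the values of $A_1,B_1$, we obtain
$$p^6\Phi_{2/3}(pN)^3\left(T_1(pN,0)+\frac{243A_5}{A_1^3B_1^2}\right)=\gamma\,T_t(N,0).$$
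Now $\Psi(N,0)=\Phi_{2/3}(pN)^3$. So (3.5) and continuity give $g(0,0)=-243p^6A_5(0)/(p^2\delta^3)$.

At $N=0$, the transformation $U$ matches the pullback of the equivariant solution of $\mathcal M_t(0)$ with the equivariant solution of (4.1). The first row of $U(O)$ is $(1,0)$, and the equivariant primitive of $s^2du$ is $-c$. Therefore $F_t=p^2\delta^3F_1-A_5(0)$. ∎

## 5. The elliptic polylogarithm and the proof of Theorem 2

We rewrite $F_t$ as a double integral and evaluate it by integrating on $E\times E$ in two ways. Complex multiplication enters through the fact that $1+\omega$ is a unit.

The function $\wp=c/s^2$ satisfies $\wp'^2=4\wp^3+1$. Let $\sigma$ be its sigma function. Put $X_1=c/s$, $X_2=1/s$ and $\theta_t=\sigma X_t$. Then $\theta_t$ is a series in $u^3$, and $\theta_2(u)=\theta_1(-u)$. Define
$$\mathcal K_t(u;\tau,b)=e^{\tau u}\frac{\theta_t(u+b)}{\sigma(u)\theta_t(b)}=\frac{e^{\tau u}}{\theta_t(b)}\sum_{j\ge0}\frac{b^j}{j!}(D+\zeta)^jX_t.$$
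Interpret $u$ and $\zeta$ as the equivariant Coleman primitives of $du$ and $-\wp\,du$. Both are $C$-invariant, so the coefficients of $\mathcal K_t$ transform by a nontrivial character of $C$. Write $D^{-1}$ for the $C$-equivariant primitive, and put $\mathcal F_t=D^{-1}\mathcal K_t$. By uniqueness,
$$\mathcal F_t(\omega u;\tau,b)=\mathcal F_t(u;\omega\tau,\bar\omega b),\qquad\mathcal F_2(u;\tau,b)=\mathcal F_1(-u;-\tau,-b).\tag{5.1}$$
Near $O$ write $\mathcal F_1=\log u+\sum\ell_{i,j}\tau^ib^j+O(u)$. The $\ell_{i,j}$ are the values of the $p$-adic elliptic polylogarithm that we need. We define
$$\mathcal L_p=\ell_{4,1}-p^{-2}\delta^{-3}\cdot\begin{cases}\ell_{4,1}&t=1\\\ell_{1,4}&t=2.\end{cases}\tag{5.2}$$

**Proposition 12.** *$F_1=8\ell_{4,1}$ and $F_2=8\ell_{1,4}$.*

*Proof.* Let $\partial=\partial_\tau$ if $t=1$, and $\partial=\partial_b$ if $t=2$. At $\tau=b=0$ put
$$k_j=\partial^j\mathcal K_t,\qquad l_j=D^{-1}k_j,\qquad k_*=\partial^3\partial_b\mathcal K_t.$$
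Let $Z=u$ if $t=1$. Let $Z=\zeta-c^2/s$ if $t=2$, so that $DZ=sc$. Then $Z(O)=0$, $k_1=ZX_t$ and $k_2=Z^2X_t+(t-1)c$. The substitution $f=\hat f+\lambda Zh$ turns $\mathcal M_t(0)$ into
$$D\hat f=-\lambda^2k_1\hat f-\lambda^3k_2h,\qquad Dh=\lambda k_0\hat f+\lambda^2k_1h.$$
It follows that
$$F_t=D^{-1}(k_1l_2-k_2l_1)(O).\tag{5.3}$$

Let $L$ be a Coleman primitive of $\zeta\,du$. It is invariant under the finite group $\mu_3^2$, since its differential is. On $E\times E$ put $v=u_1+u_2$, and remove the divisors where $u_1$, $u_2$ or $v$ lies in $C$. Consider
$$\Theta=\sum_{j=0}^3\binom3jl_j(u_1)k_{3-j}(u_2)\,du_2-\Big[k_3(v)\big(L(u_1)-L(u_2)\big)-\frac{u_1-u_2}2k_*(v)\Big]dv.$$
Applying $\partial^3$ to Fay's identity (7.1) shows that $\Theta$ is closed. It transforms by a nontrivial character under diagonal translation by $C$. Let $J$ be its equivariant primitive.

For $\xi=\omega,\bar\omega$, the function $J_\xi(u)=J(\xi u,u)$ is $C$-equivariant. On this curve the $L$-terms cancel, $v=-\bar\xi u$, and $u_1-u_2=(\xi-\bar\xi)v$. Also $l_j(\xi u)=\xi^{tj}l_j(u)$ by (5.1). Using (5.3), we get
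$$(J_\omega-J_{\bar\omega})(O)=(\omega-\bar\omega)\big[3(-1)^tF_t+D^{-1}(uk_*)(O)\big].\tag{5.4}$$

We claim that the left side is zero. Blow up $C\times C$, so that the boundary has relative normal crossings. Near the exceptional line over $(O,O)$ use the coordinates $s_2$ and $s_1/s_2$, where $s_i=s(u_i)$.

The functions $k_1,k_2,k_3,k_*$ are regular at $O$. So $\Theta-l_3(O)\,d\log s_2$, expanded as a logarithmic form, is divisible by $s_2$. By §7.1, the constant term of $J-l_3(O)\log s_2$ is a Coleman function on the exceptional line minus $\{0,-1,\infty\}$. Its differential is zero, so it is constant. Comparing its values at $s_1/s_2=\omega$ and $\bar\omega$ proves the claim.

Finally $D^{-1}(uk_*)=\partial_\tau\partial_b\partial^3\mathcal F_t$ at $\tau=b=0$. By (5.1) its value at $O$ is $24\ell_{4,1}$ for $t=1$ and $-24\ell_{1,4}$ for $t=2$. Now (5.4) gives the result. ∎

*Proof of Theorem 2.* Propositions 11 and 12 give $g(0,0)=-1944\,p^6\mathcal L_p$. By Proposition 8, $\mathcal L_p\in\mathbb Z_p$ and $g(n,n)\equiv g(0,0)\bmod p^7n$. Equations (3.3) and (3.5) give the exact identity
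$$S_1(pn)=\gamma S_t(n)+3n^6\frac{(a)_n^6}{n!^6}\,g(n,n).$$
Since $(a)_n/n!\in\mathbb Z_p$ and $3\cdot1944=8\cdot3^6$, the theorem follows. ∎

## 6. The proofs of Theorems 3 and 1

We subtract from $\mathcal F_1$ a Frobenius pullback, show that the difference is integral after a twist, and read off the coefficient of $s^p$. The limit formula then comes from a $p$-adic measure.

### 6.1. Integrality

Let $V_1$ be the affinoid of integral points of the affine cubic, and let $V_2=[-1]V_1$. Since $[-1](s,c)=(-s/c,1/c)$, these cover $E$. Put
$$\phi_1=\phi,\qquad\phi_2=[-1]\phi[-1],\qquad\zeta_1=\zeta-\frac{c^2}s,\qquad\zeta_2=\zeta-\frac1{sc}.$$
Then $\zeta_i$ has no poles on $V_i$ and vanishes at $O$.

Frobenius has determinant $p$ on $H^1(E)$. By Lemma 10 and the action of $[\omega]$, it sends the classes $(du,d\zeta)$ to $(\delta\,du,\frac p\delta d\zeta)$ if $t=1$, and to $(-\frac p\delta d\zeta,\delta\,du)$ if $t=2$. Accordingly put
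$$(\tau',b')=(\tau/\delta,\ \delta b/p)\quad(t=1),\qquad(\tau',b')=(-\delta b/p,\ \tau/\delta)\quad(t=2).$$
Both $p\tau'$ and $b'$ have integral coefficients. Work modulo $(\tau^6,b^3)$ and define
$$\mathcal E_i=\tau'\phi_i^*u+b'\phi_i^*\zeta_i-\tau u-b\zeta_i,$$
$$\mathcal H_i=\mathcal F_1(u;\tau,b)-p^{-1}\phi_i^*\mathcal F_t(u;\tau',b'),\qquad\mathcal B_i=e^{-\tau u-b\zeta_i}\mathcal H_i.$$
The logarithms along $C$ cancel in $\mathcal H_i$. By (5.1), $\mathcal L_p$ is the coefficient of $\tau^4b$ in $\mathcal H_1(O)$.

**Lemma 13.** *The coefficients of $\mathcal E_i$ and $\mathcal B_i$ are rigid analytic on $V_i$ and bounded by $1$.*

*Proof.* The coefficients of $\mathcal E_i$ are overconvergent by the choice of $\tau',b'$. Hence so are those of $d\mathcal B_i+\mathcal B_i\,d(\tau u+b\zeta_i)$.

Proceed by induction on the degree in $\tau,b$. The differential of a coefficient of $\mathcal B_i$ is overconvergent. It has no residues at the ends of $V_i$, because $\mathcal B_i$ is analytic on the boundary annuli. So its class lies in $H^1(E)$. The group $C$ acts trivially on $H^1(E)$ and by a nontrivial character on this form. So the form is exact, and the coefficient is overconvergent.

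For the bound, recall that regular functions on $E$ modulo any power of a uniformizer are constant. Thus if analytic functions on $V_1$ and $V_2$ have integral difference outside finitely many residue discs, each is integral up to a common constant. That constant is integral if the functions vanish at $O$, or if they transform by a nontrivial character of $C$.

Remove from $V_1\cap V_2$ the discs around $C$. There $\eta=\phi_2^*u-\phi_1^*u$ satisfies $|\eta|\le|p|$. So $\mathcal E_1-\mathcal E_2$ is integral, and hence so is each $\mathcal E_i$. Taylor's formula gives
$$\mathcal H_1-\mathcal H_2=\sum_{k\ge1}\frac{\eta^k}{p\,k!}\,\phi_1^*D^{k-1}\mathcal K_t(u;\tau',b').$$
Here $D^{k-1}\mathcal K_t$ is $e^{\tau'u+b'\zeta_1}$ times a polynomial in $\tau'$ with integral coefficients, of degree at most $\min(k-1,5)$. For $p\ge7$ we have $k-1-v_p(k!)\ge\min(k-1,5)$. Hence $\mathcal B_1-e^{b(\zeta_2-\zeta_1)}\mathcal B_2$ is integral. A second induction on the degree finishes the proof. ∎

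### 6.2. The constant $\mathcal L_p$

*Proof of Theorem 3.* At $O$ we have $\phi^*u=s^p+\cdots$ and $\phi^*\zeta_1=O(s^{2p})$. Thus
$$\mathcal H_1=(1+\tau's^p)\,e^{-\mathcal E_1}\mathcal B_1+O(s^{p+1}).$$
By Lemma 13 the coefficients below $s^p$ are integral, and
$$p\,[s^p]\mathcal H_1\equiv p\tau'\,\mathcal H_1(O)\pmod p.\tag{6.1}$$

Take the coefficient of $\tau^{6-t}b^t$ in (6.1). The right side gives $-G^3\mathcal L_p$ for $t=1$ and $-3G^{-3}\mathcal L_p$ for $t=2$.

On the left the Frobenius pullback contributes nothing. Indeed $\mathcal K_t=u^{-1}+\tau'+\theta_t'(b')/\theta_t(b')+O(u)$ has no mixed monomials to this order. The contribution of $\mathcal F_1$ comes from a primitive of $u^{6-t}M_t/((6-t)!\,t!)$. This primitive has no linear term, and $s(u)$ is integral below degree $p$. So we may replace $[s^p]$ by $[u^p]$. By Wilson's theorem the left side is
$$\frac{e_{t,p-7+t}}{(6-t)!\,t!\,(p-7+t)!}\equiv(-1)^{t+1}\frac{e_{t,p-7+t}}t\pmod p.$$
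This proves both congruences.

Now let $t=1$. Then $\delta\in\mathbb Z[\omega]$, and the endomorphism $[\delta]$ lifts Frobenius and fixes $C$ pointwise. Let $\operatorname{Tr}$ be the sum of the translations by $E[\delta]$. Comparing residues gives $\operatorname{Tr}X_1=\delta[\delta]^*X_1$. So the terms in $\zeta$ cancel in $\operatorname{Tr}M_1-(\delta^2/p)[\delta]^*M_1$. What remains is a rational function with no poles and a nontrivial $C$-character, hence zero.

For $P=D^{-5}M_1$ it follows that $\operatorname{Tr}P=p^{-1}\delta^{-3}[\delta]^*P$. Integration by parts gives $P(O)=\ell_{4,1}$. Hence $P^*=P-p^{-1}\operatorname{Tr}P$ satisfies $P^*(O)=\mathcal L_p$.

By Lemma 13, $(\delta/p)\phi_2^*\zeta_2-\zeta_2$ is integral. Solving recursively gives $\zeta_2\in s\mathbb Z_p[[s]]$, so $M_1=c\zeta_2/s\in\mathbb Z_p[[s]]$.

The ordinary formal group of $E$ has a multiplicative coordinate $e^{u/\Omega}$, where $\Omega\in W(\overline{\mathbb F}_p)^\times$ and $\Omega^{p-1}\bmod p$ lies in $\mathbb F_p$. So $M_1=\int_{\mathbb Z_p}e^{xu/\Omega}d\mathfrak m(x)$ for a bounded measure $\mathfrak m$. Then
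$$P^*=\Omega^5\int_{\mathbb Z_p^\times}x^{-5}e^{xu/\Omega}d\mathfrak m(x).$$
Indeed, the two sides have the same fifth derivative and are killed by $\operatorname{Tr}$, which multiplies polynomials in $u$ by $p$. Since $e_{1,n}=\Omega^{-n}\int x^nd\mathfrak m$, the limit formula follows. ∎

*Proof of Theorem 1.* For $p\ge7$ take $n=1$ in Theorem 2 and apply Theorem 3. Here $S_1(1)=1$ and $S_2(1)=\frac{10}{27}$. For $p=5$ we have
$$S_1(5)=\frac{2857267\cdot10^5}{3^{24}}+25\Big(\frac{35}{243}\Big)^6,\qquad\Gamma_5(\tfrac13)\equiv16\pmod{25}.$$
Both sides of the theorem are then $-5^5$ modulo $5^7$. ∎

## 7. Appendix: Coleman integration and elliptic formulae

### 7.1. Coleman functions

Fix a branch of the $p$-adic logarithm. Let $X$ be smooth, proper and geometrically connected over the integers of a $p$-adic field, and let $B$ be a divisor with relative normal crossings. We use the following results.

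- Coleman functions on $X\setminus B$ form a ring containing the overconvergent functions, and they are compatible with pullback. Every closed Coleman $1$-form has a Coleman primitive, unique up to one global constant [Co, Be]. By averaging, a closed form transforming by a nontrivial character of a finite group has exactly one primitive with that character.
- For unipotent connections with logarithmic poles along $B$, continuation along Frobenius extends to the punctured normal bundles of the components of $B$. There it agrees with continuation for the residue connection [BF, §§3–4, especially Theorem 4.1]. Consequently the constant term of an iterated integral along a component of $B$ is a Coleman function on that bundle, away from the other components.

### 7.2. Fay's identity

For a suitable zero $u_0$ of $\wp$,
$$\mathcal K_t=e^{(\tau-\zeta(u_0))u}\frac{\sigma(u+u_0+b)}{\sigma(u)\sigma(u_0+b)}.$$
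The classical degenerate Fay identity, which follows by comparing poles in $u_1$, reads
$$\mathcal K_t(u_1)\mathcal K_t(u_2)=\big(\zeta(u_1)+\zeta(u_2)-\partial_b\big)\mathcal K_t(u_1+u_2).\tag{7.1}$$
After applying the addition law for $\zeta$, each coefficient of (7.1) is a polynomial identity in $u_1,u_2,\zeta(u_1),\zeta(u_2)$. These are algebraically independent over the function field of $E\times E$. The $p$-adic functions $u$ and $\zeta$ obey the same addition laws, by uniqueness of $[\omega]$-equivariant primitives. So (7.1) also holds $p$-adically.

### 7.3. The numbers $e_{j,n}$ as $L$-values

Let $\varepsilon$ be the quadratic character of $\mathbb Z[\omega]$ modulo $\sqrt{-3}$. For $k\equiv4\bmod6$ put $\mathfrak f_k=\frac16\sum_\alpha\varepsilon(\alpha)\alpha^{k-1}q^{\alpha\bar\alpha}$, so that $\mathfrak f_4=\eta(3z)^8$.

Over $\mathbb C$, the poles of $M_j$ are simple and lie at $\varpi\alpha/\sqrt{-3}$ for $0\ne\alpha\in\mathbb Z[\omega]$. The residues are $\psi(\alpha)(2\pi i\bar\alpha/\varpi)^j$, where $\psi$ is a nontrivial additive character modulo $\sqrt{-3}$. Expand in partial fractions and pair $\alpha$ with $-\alpha$. For $k=n+j+2\equiv4\bmod6$ with $k\ge10$, this gives
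$$e_{j,n}=-i^k\,3^{(n+4)/2}\,n!\,(2\pi)^j\,\varpi^{1-k}\,L(\mathfrak f_k,n+1),$$
the overall sign being fixed by $e_{1,7}=4$.

## References

[BFK] K. Bannai, H. Furusho and S. Kobayashi, *p-adic Eisenstein–Kronecker series for CM elliptic curves and the Kronecker limit formulas*, arXiv:0807.4007.

[BK] K. Bannai and S. Kobayashi, *Algebraic theta functions and p-adic interpolation of Eisenstein–Kronecker numbers*, arXiv:math/0610163.

[BKT] K. Bannai, S. Kobayashi and T. Tsuji, *On the de Rham and p-adic realizations of the elliptic polylogarithm for CM elliptic curves*, Ann. Sci. Éc. Norm. Supér. 43 (2010), 185–234.

[Be] A. Besser, *Coleman integration using the Tannakian formalism*, Math. Ann. 322 (2002), 19–48.

[BF] A. Besser and H. Furusho, *The double shuffle relations for p-adic multiple zeta values*, Contemp. Math. 416 (2006), 9–29; arXiv:math/0310177.

[Co] R. Coleman, *Dilogarithms, regulators and p-adic L-functions*, Invent. Math. 69 (1982), 171–208.

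[Dw] B. Dwork, *Lectures on p-adic differential equations*, Springer, 1982.

[Gu] J. Guillera, *Heuristic derivation of Zudilin's supercongruences for rational Ramanujan series*, preprint.

[GLS] V. J. W. Guo, J.-C. Liu and M. J. Schlosser, *An extension of a supercongruence of Long and Ramakrishna*, arXiv:2012.13672.

[Ka] N. Katz, *p-adic interpolation of real analytic Eisenstein series*, Ann. of Math. 104 (1976), 459–571.

[Li] J.-C. Liu, *A p-adic supercongruence for truncated hypergeometric series ${}_7F_6$*, arXiv:1611.10188.

[LR] L. Long and R. Ramakrishna, *Some supercongruences occurring in truncated hypergeometric series*, Adv. Math. 290 (2016), 773–808.

[Sw] H. Swisher, *On the supercongruence conjectures of van Hamme*, arXiv:1504.01028.

[VH] L. Van Hamme, *Some conjectures concerning partial sums of generalized hypergeometric series*, Lecture Notes in Pure and Appl. Math. 192, Dekker, 1997, 223–236.

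[We] C. Wei, *q-Supercongruences from Jackson's ${}_8\phi_7$ summation and Watson's ${}_8\phi_7$ transformation*, arXiv:2104.07025.

[Zu] W. Zudilin, *Ramanujan-type supercongruences*, J. Number Theory 129 (2009), 1848–1857.
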